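# A short proof that automatic sequences are orthogonal to aperiodic multiplicative functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lemańczyk and Müllner proved that every continuous observable of a primitive substitution of constant length is orthogonal to every bounded aperiodic multiplicative function. We give a short, elementary proof of their theorem, including its refinements by spectral type. The only theorem about substitutions that we use is that they are minimal and uniquely ergodic. The proof also shows that the convergence is uniform in the starting point, which answers a question in their paper.

## 1. Introduction

Let $\mathcal A$ be a finite alphabet and $\theta:\mathcal A\to\mathcal A^\lambda$ a primitive substitution of length $\lambda\ge2$. Let $X\subset\mathcal A^{\mathbb Z}$ be its subshift, $S$ the shift, and $\mu$ the invariant probability measure. The spectral measure $\sigma_f$ of $f\in L^2(\mu)$ is the measure on $\mathbb T=\mathbb R/\mathbb Z$ with $\int e(n\alpha)\,d\sigma_f=\langle f\circ S^n,f\rangle$, where $e(t)=e^{2\pi it}$.

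We write $\mathbb E$ for an average over a finite set. A function $u:\mathbb N\to\mathbb C$ is *aperiodic* if it has mean zero along every arithmetic progression. The column number $c(\theta)$ and the height $h(\theta)$ are recalled in Section 6, the only place where they are used.

**Theorem 1.** *Let $f\in C(X)$ and let $u:\mathbb N\to\mathbb C$ be bounded. Then*
$$\lim_{N\to\infty}\ \sup_{x\in X}\ \bigl|\mathbb E_{n\le N}\,f(S^nx)u(n)\bigr|=0$$
*in each of the following cases:*

- (a) *$u$ is multiplicative and aperiodic;*
- (b) *$u$ is multiplicative and $\sigma_f$ is continuous;*
- (c) *$u$ is aperiodic and $\sigma_f$ is discrete;*
- (d) *$u$ is aperiodic and $c(\theta)=h(\theta)$.*

For fixed $x$, this is the whole of the main theorem of Lemańczyk and Müllner [LM].

### Previous work

Müllner [Mü] proved Möbius orthogonality for all automatic sequences, using a structure theory of automata and the method of Mauduit and Rivat [MR]. The synchronizing and bijective cases were treated in [DDM] and [FKLM]. Konieczny [Ko] treated the related class of $q$-semimultiplicative sequences. Much more general results hold for logarithmic averages under stronger hypotheses on $u$ [FH].

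To my knowledge, the proof in [LM] is the only previous proof of the full statement. It joins $\theta$ with a synchronizing substitution and passes to a finite group extension of an odometer. It then determines the relevant joinings of $S^p$ and $S^q$ for large primes $p\neq q$. This step uses the theory of joinings of group extensions, the Host–Parreau theorem on centralizers [HP], and theorems of Mentzen and Veech on factors. The criterion of Kátai [Ká] and Bourgain–Sarnak–Ziegler [BSZ] completes the proof.

### What is new

The proof below uses no auxiliary substitutions, group extensions, joinings, centralizers or recognizability. It also needs none of the carry and Fourier decay estimates of [MR, Mü]. These are replaced by one direct bilinear estimate, Proposition 4. The saving comes from averaging over primes: we prove nothing about an individual pair $S^p,S^q$.

The uniformity in $x$ is left open at the end of [LM], where it is obtained under an additional short-interval hypothesis on $u$. It also lets us drop primitivity for automatic sequences (Section 7).

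Here is the idea. We must bound $\sum_m w(m)b(pm)$ on average over primes $p$, where $b$ is automatic and $w$ is bounded. When $m$ runs through a short progression of step $\lambda^k$, essentially only a middle block of digits of $pm$ changes. The low digits and the high digits each affect $b$ through one of boundedly many states. After squaring, we may sum over *all* these states, losing only a constant factor. What remains is a periodic function of $pt$, with $t=m/\lambda^k$. Dilates by different primes are almost orthogonal, so only the mean of this function matters. That mean is a Fourier coefficient of a spectral measure.

Isolating the middle digits by such shifts is an idea of Mauduit and Rivat [MR], and the parametrization of carries by $\lfloor pt\rfloor$ appears in [DMRS]. Corollary 5 follows the argument of Daboussi and Kátai [Ká]. Section 5 reproves the part that we need of the classical description of the eigenfunctions [De, Qu]. A much stronger decomposition theorem is proved in [BKM].

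## 2. Preliminaries

We use three classical facts.

1. The system $(X,S)$ is minimal and uniquely ergodic ([Mi]; [Qu, Ch. 5]). Thus $\mu$ is ergodic and has full support, and ergodic averages of continuous functions converge uniformly.
2. Let $Uf=f\circ S$. By the spectral theorem, $L^2(\mu)=H_d\oplus H_c$, where $H_d$ is the closed span of the eigenfunctions of $U$. The measure $\sigma_f$ is discrete if and only if $f\in H_d$, and continuous if and only if $f\in H_c$. We write $f=f_d+f_c$.
3. The number $\pi_P$ of primes in $(P,2P]$ satisfies $\pi_P\gg P/\log P$ (Chebyshev). In particular $\pi_P\to\infty$ and $\sum 1/p=\infty$.

Throughout, $P\ge2$ is an integer and $\mathbb E_p$ is the average over primes $p\in(P,2P]$. A range such as $j<K$ starts at $0$. Implied constants may depend on $\theta$, on $\sup|u|$, and on the finite set $\mathcal G$ fixed in Section 4. Any other dependence is indicated.

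Let $V$ be the finite-dimensional space of functions on $X$ that depend only on $x_0$.

The substitution acts on $X$, and $S^K\theta^k=\theta^kS$ for $K=\lambda^k$. Hence $\mathbb E_{j<K}(S^j\theta^k)_*\mu$ is $S$-invariant, and so equals $\mu$:
$$\mathbb E_{j<K}\int F(S^j\theta^kz)\,d\mu(z)=\int F\,d\mu. \tag{1}$$
The only closed set of full measure is $X$, so (1) gives
$$X=\bigcup_{j<K}S^j\theta^kX. \tag{2}$$

## 3. Two lemmas on dilation by primes

**Lemma 2.** *Let $L\le2\lambda P^3$ be a positive integer. For each prime $p\in(P,2P]$, let $F_p:\mathbb R\to\mathbb C$ be $L$-periodic, of mean zero, bounded by $1$, and constant on each interval $[i,i+1)$, $i\in\mathbb Z$. Then, for all $\tau\in\mathbb R$,*
$$\frac1L\int_0^L|\mathbb E_pF_p(pt+\tau)|^2\,dt\ll\frac1{\pi_P}.$$

*Proof.* Write $F_p(t)=\sum_{n\ne0}a_p(n)e(nt/L)$ in $L^2$. Integrating over each of the $L$ steps gives $|a_p(n)|\le L/|n|$. So the part of each series with $|n|>P^7$ has mean square $\ll L^2/P^7\ll1/P$, and may be discarded.

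The remaining frequencies $pn$ satisfy $0<|pn|\le P^9$, so each arises from at most $8$ primes $p>P$. By Parseval and Cauchy–Schwarz, the remaining part has mean square at most $8\pi_P^{-2}\sum_{p,n}|a_p(n)|^2\le8/\pi_P$. ∎

The second lemma is a variant of Wiener's lemma.

**Lemma 3.** *Let $\sigma$ be a finite positive continuous measure on $\mathbb T$, and put $\gamma(n)=\int e(n\alpha)\,d\sigma$. Then*
$$\mathbb E_p\,\mathbb E_{r,s<P^2}\,|\gamma(p(r-s))|^2\to0\qquad(P\to\infty).$$

*Proof.* The expression equals
$$\iint\mathbb E_p\bigl|\mathbb E_{r<P^2}\,e(pr(\alpha-\beta))\bigr|^2\,d\sigma(\alpha)\,d\sigma(\beta).$$
The diagonal has measure zero. By dominated convergence, it suffices to show that the integrand tends to $0$ when $\xi=\alpha-\beta\ne0$.

Let $\|\cdot\|_{\mathbb T}$ denote distance to the nearest integer. For distinct primes $p,q\le2P$ we have $ap+bq=1$ with integers $|a|,|b|\le2P$. Hence $\|\xi\|_{\mathbb T}\le2P(\|p\xi\|_{\mathbb T}+\|q\xi\|_{\mathbb T})$. So all but at most one of our primes satisfy $\|p\xi\|_{\mathbb T}\ge\|\xi\|_{\mathbb T}/(4P)$. For these primes, summing the geometric series gives $|\mathbb E_{r<P^2}e(pr\xi)|\le2/(P\|\xi\|_{\mathbb T})$. ∎

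## 4. The main estimate

Fix a nonempty finite set $\mathcal G\subset V\cap H_c$. Let $\mathcal B_K$ be the set of sequences
$$b(n)=g_n\bigl(S^{\lfloor n/K+\tau\rfloor}y\bigr), \tag{3}$$
where $y\in X$, $\tau\in\mathbb R$, and $n\mapsto g_n\in\mathcal G$ is any $K$-periodic map. Thus $b$ interleaves $K$ observables from $\mathcal G$.

**Proposition 4.** *There are numbers $\delta_P\to0$ and $K_0(P)$ with the following property. For all $K\ge K_0(P)$, $b\in\mathcal B_K$, $N\ge1$, and $w:\mathbb N\to\mathbb C$ with $|w|\le1$,*
$$\mathbb E_p\Bigl|\sum_{m\le N/p}w(m)b(pm)\Bigr|\le\delta_P\frac NP+O_{P,K}(1).$$

*Proof.* Put $R=P^2$, and let $L=\lambda^\ell$ be the least power of $\lambda$ with $L\ge2PR$. By (2), after changing $\tau$ we may assume that $y=\theta^\ell z$ in (3), with $z\in X$.

**Step 1: shift by multiples of $K$.** Set
$$Y_p(m)=\mathbb E_{r<R}\,w(m+Kr)\,b(p(m+Kr)).$$
The sum over $m$ in the statement equals $\sum_{m\le N/p}Y_p(m)+O(KR)$. Let $M$ be the least multiple of $KL$ with $M\ge N/P$. By Cauchy–Schwarz, it suffices to prove
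$$\mathbb E_{m\le M}\,\mathbb E_p|Y_p(m)|^2\le\delta_P^2. \tag{4}$$

**Step 2: positivity.** With $i=\lfloor pm/K+\tau\rfloor$, formula (3) gives
$$Y_p(m)=\mathbb E_{r<R}\,w(m+Kr)\,g_{pm}(S^{i+pr}\theta^\ell z).$$
Since $pR\le L$, this expression depends on only two consecutive letters of $z$. Any function $\Phi\ge0$ of two consecutive letters satisfies $\Phi(z)\le C\int\Phi\,d\mu$, where $1/C$ is the least measure of a nonempty two-letter cylinder. Therefore
$$|Y_p(m)|^2\le C\sum_{g\in\mathcal G}\int\bigl|\mathbb E_{r<R}\,w(m+Kr)\,g(S^{i+pr}\theta^\ell z')\bigr|^2\,d\mu(z').$$
Expand the square and average over $p$. The factors involving $w$ do not depend on $p$, so
$$\mathbb E_p|Y_p(m)|^2\le C\,\mathbb E_{r,s<R}\bigl|\mathbb E_pF_{p,r,s}(pm/K+\tau)\bigr|, \tag{5}$$
where
$$F_{p,r,s}(t)=\sum_{g\in\mathcal G}\int g(S^{\lfloor t\rfloor+pr}\theta^\ell z')\,\overline{g(S^{\lfloor t\rfloor+ps}\theta^\ell z')}\,d\mu(z').$$

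The function $F_{p,r,s}$ is $O(1)$. It is $L$-periodic, because $S^L\theta^\ell=\theta^\ell S$ and $\mu$ is $S$-invariant. By (1), its mean is $\gamma(p(r-s))$, where
$$\gamma(n)=\sum_{g\in\mathcal G}\langle U^ng,g\rangle=\int e(n\alpha)\,d\sigma,\qquad\sigma=\sum_{g\in\mathcal G}\sigma_g.$$
The measure $\sigma$ is continuous because $\mathcal G\subset H_c$.

**Step 3: average over $m$.** The function $t\mapsto|\mathbb E_pF_{p,r,s}(pt+\tau)|$ is a bounded $L$-periodic step function with $O_P(1)$ jumps per period. Its average over the points $t=m/K$, $m\le M$, is therefore
$$\frac1L\int_0^L|\mathbb E_pF_{p,r,s}(pt+\tau)|\,dt+O_P(1/K).$$
Subtract from each $F_{p,r,s}$ its mean, and apply Cauchy–Schwarz and Lemma 2. Then (5) gives
$$\mathbb E_{m\le M}\,\mathbb E_p|Y_p(m)|^2\ll\mathbb E_p\,\mathbb E_{r,s<R}|\gamma(p(r-s))|+\pi_P^{-1/2}+O_P(1/K).$$
The first term tends to $0$ by Lemma 3 and Cauchy–Schwarz. The last term is at most $1/P$ once $K\ge K_0(P)$. This proves (4). ∎

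**Corollary 5.** *If $u$ is bounded and multiplicative, then*
$$\lim_{K\to\infty}\ \limsup_{N\to\infty}\ \sup_{b\in\mathcal B_K}\bigl|\mathbb E_{n\le N}\,b(n)u(n)\bigr|=0.$$

*Proof.* Let $0<\varepsilon<1$. Choose finitely many disjoint intervals $(P,2P]$, each with $\delta_P\le\varepsilon$, such that the set $\mathcal P$ of primes in them satisfies $W:=\sum_{p\in\mathcal P}1/p\ge\varepsilon^{-2}$. Let $K$ exceed all the corresponding $K_0(P)$.

Let $\omega(n)$ count the primes of $\mathcal P$ that divide $n$. Expanding the square gives Turán's inequality
$$\sum_{n\le N}(\omega(n)-W)^2\le NW+O_{\mathcal P}(1).$$
By Cauchy–Schwarz, for large $N$,
$$\sum_{n\le N}b(n)u(n)=\frac1W\sum_{p\in\mathcal P}\ \sum_{m\le N/p}u(pm)b(pm)+O(\varepsilon N).$$
Replacing $u(pm)$ by $u(p)u(m)$ changes only the terms with $p\mid m$. The resulting error is $\ll W^{-1}\sum_pN/p^2\ll\varepsilon N$.

By Proposition 4, each interval $(P,2P]$ now contributes
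$$\ll\varepsilon N\sum_{P<p\le2P}\frac1p+O_{P,K}(1)$$
to the double sum. Hence $\sum_{n\le N}b(n)u(n)\ll\varepsilon N+O_{\mathcal P,K}(1)$, uniformly in $b\in\mathcal B_K$. ∎

## 5. Splitting off the periodic part

From now on $K=\lambda^k$, and $o(\cdot)$ refers to $k\to\infty$. For $j<K$ put $T_jf=f\circ S^j\circ\theta^k$, suppressing $k$ from the notation. By (1), these are bounded operators on $L^2(\mu)$, and
$$\mathbb E_{j<K}\|T_jf\|_2^2=\|f\|_2^2. \tag{6}$$

We have $UT_j=T_jU^K$, and hence $T_j^*U=U^KT_j^*$. Every eigenfunction of $U^K$ lies in $H_d$, since its $U$-orbit spans a finite-dimensional space. So both $T_j$ and $T_j^*$ preserve $H_d$. It follows that
$$T_jf_d=(T_jf)_d,\qquad T_jf_c=(T_jf)_c. \tag{7}$$

If $f$ depends only on the coordinates in $[-\rho,\rho]$, then $T_jf\in V$ for $\rho\le j<K-\rho$. Such locally constant functions are bounded, and they are dense in $L^2(\mu)$. So (6) gives
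$$\mathbb E_{j<K}\operatorname{dist}(T_jf,V)^2\to0\qquad\text{for all }f\in L^2(\mu). \tag{8}$$

Let $D\subset V$ be the span of the eigenfunctions that lie in $V$.

**Lemma 6.**

(i) *There is $Q\ge1$ such that $d\circ S^Q=d$ for all $d\in D$.*

(ii) *For each locally constant $f$ there is a finite set $\mathcal G\subset V\cap H_c$, containing $0$ and independent of $k$, such that $T_jf_d\in D$ and $T_jf_c\in\mathcal G$ for all but $o(K)$ indices $j<K$.*

*Proof.* By ergodicity, any two eigenfunctions are proportional or orthogonal. Apply Bessel's inequality to an orthonormal basis of $V$. It shows that, up to scalars, only finitely many unit eigenfunctions lie within distance $1/2$ of $V$.

Let $\varphi$ be a unit eigenfunction with eigenvalue $\zeta$. Then $T_j\varphi=\zeta^j\varphi_k$, where $\varphi_k=\varphi\circ\theta^k$ is a unit eigenfunction with eigenvalue $\zeta^{\lambda^k}$. By (8), $\operatorname{dist}(\varphi_k,V)\to0$. So, up to scalars, there are only finitely many functions $\varphi_k$. This has two consequences.

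First, $\zeta^{\lambda^k}$ takes finitely many values, so $\zeta$ is a root of unity. Since $D$ is finite-dimensional, this proves (i).

Second, $\operatorname{dist}(\varphi_k,V)$ takes finitely many values, so $\varphi_k\in D$ for large $k$. By linearity, density and (6),
$$\mathbb E_{j<K}\operatorname{dist}(T_jF,D)^2\to0\qquad\text{for all }F\in H_d. \tag{9}$$

Now let $f$ depend only on the coordinates in $[-\rho,\rho]$. For $\rho\le j<K-\rho$, the function $T_jf$ belongs to the finite set $\mathcal F$ of functions in $V$ with values in $f(X)$. By (7), $T_jf_d$ also ranges over a finite set independent of $k$. Its distance from $D$ is thus either zero or at least a fixed positive constant.

By (9), this distance is zero for all but $o(K)$ of these $j$. When it is zero, $T_jf_c=T_jf-T_jf_d\in V$. So (ii) holds with $\mathcal G=\{0\}\cup(V\cap\{F_c:F\in\mathcal F\})$. ∎

## 6. Proof of Theorem 1

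### Cases (a), (b) and (c)

Put $\kappa_d=0$ if $u$ is aperiodic, and $\kappa_d=\sup|u|$ otherwise. Put $\kappa_c=0$ if $u$ is multiplicative, and $\kappa_c=\sup|u|$ otherwise. All three cases follow from the inequality
$$\limsup_{N\to\infty}\ \sup_{x\in X}\bigl|\mathbb E_{n\le N}f(S^nx)u(n)\bigr|\le\kappa_d\|f_d\|_2+\kappa_c\|f_c\|_2. \tag{10}$$
Both sides are continuous in $f$ for the supremum norm. So we may assume that $f$ is locally constant.

Apply Lemma 6(ii). Put $d_j=T_jf_d\in D$ and $g_j=T_jf_c\in\mathcal G$ for the indices $j$ that it provides. Put $d_j=g_j=0$ for the $o(K)$ exceptional indices. For non-exceptional $j$, the identity $T_jf=d_j+g_j$ holds everywhere, since both sides are continuous and $\mu$ has full support.

Given $x\in X$, use (2) to write $x=S^t\theta^ky$ with $0\le t<K$. For $n+t=Km+j$ with $0\le j<K$, define
$$a(n)=d_j(S^my),\qquad b(n)=g_j(S^my).$$
Since $f(S^nx)=(T_jf)(S^my)$, we have $f(S^nx)=a(n)+b(n)$ outside $o(K)$ residue classes modulo $K$. On those classes $a=b=0$, and they contribute $o(1)$ to the left side of (10).

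By unique ergodicity and (6), as $N\to\infty$ and uniformly in $x$,
$$\mathbb E_{n\le N}|a(n)|^2\to\mathbb E_{j<K}\|d_j\|_2^2\le\|f_d\|_2^2,\qquad
\mathbb E_{n\le N}|b(n)|^2\to\mathbb E_{j<K}\|g_j\|_2^2\le\|f_c\|_2^2.$$
So $a$ contributes at most $\|f_d\|_2\sup|u|$, and $b$ contributes at most $\|f_c\|_2\sup|u|$. The hypotheses on $u$ improve these bounds as follows.

- The sequence $a$ has period $KQ$ and is bounded independently of $x$. If $u$ is aperiodic, $a$ contributes $0$.
- The sequence $b$ lies in $\mathcal B_K$. If $u$ is multiplicative, $b$ contributes $o(1)$ by Corollary 5.

Letting $k\to\infty$ proves (10).

### Case (d)

Replacing $\theta$ by a power, which changes none of $X$, $c(\theta)$ and $h(\theta)$, we may assume that it has a one-sided fixed point $v$. Every word occurring in $X$ occurs in $v$. The *height* $h=h(\theta)$ is the largest integer coprime to $\lambda$ that divides every $n$ with $v_n=v_0$. The *column number* $c(\theta)$ is the least size of a column $\{\theta^k(a)_j:a\in\mathcal A\}$, over all $k\ge1$ and $j<\lambda^k$.

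Assume $c(\theta)=h$. By case (c), it suffices to show that $H_c=0$.

First, $v_m=v_n$ implies $m\equiv n\pmod h$. Indeed, by primitivity $\theta^k(v_m)_j=v_0$ for some $k$ and $j$. Then $h$ divides both $\lambda^km+j$ and $\lambda^kn+j$.

Call $j<K$ *minimal* if the $j$th column of $\theta^k$ has $h$ letters. For such $j$, the sequence $m\mapsto\theta^k(v_m)_j=v_{Km+j}$ takes at most $h$ values. It takes different values on different residue classes modulo $h$, so it has period $h$.

The map $a\mapsto\theta^k(a)_j$ is the composition of the maps $a\mapsto\theta(a)_i$ over the $k$ base-$\lambda$ digits $i$ of $j$. Fix a string of digits whose composition has an image of size $c(\theta)$. Every $j$ whose digits contain this string is minimal, and this covers all but $o(K)$ indices.

Let $f$ depend only on the coordinates in $[-\rho,\rho]$. If $j-\rho,\dots,j+\rho$ are all minimal, then $T_jf$ is $S^h$-invariant, so $(T_jf)_c=0$. For every $j$ we have $\|(T_jf)_c\|_2\le\sup|f|$. By (6) and (7),
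$$\|f_c\|_2^2=\mathbb E_{j<K}\|(T_jf)_c\|_2^2=o(1).$$
Thus $f_c=0$ for a dense set of $f$, and $H_c=0$. This completes the proof of Theorem 1. ∎

## 7. A consequence of uniformity

**Corollary 7.** *Every complex-valued automatic sequence, primitive or not, is orthogonal to every bounded aperiodic multiplicative function $u$.*

*Proof.* Write the sequence as $\psi(v_n)$, where $v$ is a fixed point of some substitution $\theta$ of constant length $\lambda$ and $\psi:\mathcal A\to\mathbb C$. Draw an edge $a\to a'$ when $a'$ occurs in $\theta(a)$. After passing to a power of $\theta$, its restriction to each closed strongly connected component of this graph is primitive.

Some string of digits sends every letter into the union of these components. Hence, given $\varepsilon>0$, there is $s$ such that $v_m$ lies in this union for all but $\varepsilon\lambda^{s-1}$ integers $m<\lambda^s$.

For large $N$, choose $k$ with $\lambda^{k+s-1}\le N<\lambda^{k+s}$. Cut $[1,N]$ into its at most $\lambda^s$ intersections with the intervals $[m\lambda^k,(m+1)\lambda^k)$. The pieces with exceptional $m$ have total length at most $\varepsilon N$.

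On each other piece, $v$ agrees with a point of one of finitely many primitive substitution subshifts. The sum of $\psi(v_n)u(n)$ over the piece is then a difference of two initial sums of the kind in Theorem 1(a), of length at most $N$. By uniformity in the point, it is $o(N)$ as $N\to\infty$. Thus $\limsup_N|\mathbb E_{n\le N}\psi(v_n)u(n)|\le\varepsilon\sup|\psi|\sup|u|$, and $\varepsilon$ is arbitrary. ∎
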